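\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath}

\title[Log del Pezzo surfaces of volume at least the index]{Log del Pezzo surfaces whose volumes are at least their indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J26; Secondary 14E30, 14J45}
\keywords{del Pezzo surface, index, volume, lattice path.}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\ty}[1]{\langle\mathrm{#1}\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
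\newtheorem{example}[thm]{Example}
\newtheorem*{nott}{Notation and terminology}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We classify, in every characteristic, the log del Pezzo surfaces of index $a\geq 2$ whose volume is at least $\max\{a,8\}$. This was known for volume at least $2a$. The proof rests on a description by lattice paths of all singular log del Pezzo surfaces of volume larger than $4$.
\end{abstract}

\maketitle

\section{Introduction}

This paper classifies log del Pezzo surfaces whose volume is large compared with the index. By a \emph{log del Pezzo surface} we mean a normal projective surface $S$ with log-terminal singularities and with $-K_S$ ample. Its \emph{volume} is $(K_S^2)$, and its \emph{index} is the least $a\geq1$ for which $aK_S$ is Cartier. Throughout we put
\[
N_a:=(a+1)^2/a.
\]

Two lines of earlier work meet in this problem. The first is classification. It has been carried out for $a=1$ \cite{HW}, for $a=2$ \cite{AN,N} and for $a=3$ \cite{FY}. For unbounded index there are results under an additional hypothesis, such as Picard number one \cite{KeM,PP}, a torus action \cite{HHS}, or a single singular point of type $\frac1n(1,1)$ \cite{CP}.

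The second is the search for bounds on the volume. Jiang's theorem \cite{J} gives $(K_S^2)\leq 2N_a$ for $a\geq2$. The value $\frac32N_a$, which occurs below, also appears in his refinement of this bound. Fujita \cite{F} joined the two lines by classifying the surfaces with $a\geq4$ and $(K_S^2)\geq2a$. They form five series $\ty{O}_a,\ty{I}_a,\dots,\ty{IV}_a$ and three sporadic types $\ty{A}_5$, $\ty{B}_4$, $\ty{C}_4$.

We lower the threshold $2a$ to $\max\{a,8\}$. In this range the number of non-Gorenstein points is no longer bounded, and the answer is expressed by convex lattice paths.

\begin{definition}\label{pathdfn}
A \emph{path} is a sequence of points $u_i=(x_i,y_i)\in\Z^2$ ($0\leq i\leq r$, $r\geq1$) such that
\[
u_i-u_{i-1}=\lambda_i(-p_i,m_i),\qquad 0\leq p_1/m_1<\dots<p_r/m_r,
\]
where $\lambda_i,m_i\in\Z_{>0}$, $p_i\in\Z$ and $\gcd(m_i,p_i)=1$. Its $i$-th \emph{edge} has \emph{normal} $v_i:=(m_i,p_i)$, \emph{slope} $p_i/m_i$, \emph{length} $\lambda_i$ and \emph{height} $h_i:=m_ix_i+p_iy_i$.

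For $a\geq2$, an \emph{$a$-path} is either the path $(a,-1),(a,a)$, or a path with $1\leq x_0<a$, $y_0=-1$, $y_r=a$ and the following properties.
\begin{itemize}
\item[(P1)] For each $i$, either $h_i=a$, or $1\leq h_i<a$ and $h_i$ divides $\lambda_i$.
\item[(P2)] $p_1<m_1$.
\item[(P3)] If $h_r=a$, then $a$ does not divide $x_r$.
\end{itemize}
For an $a$-path $\gamma$ we set
\[
V(\gamma):=N_a+x_0+\frac1a\Bigl(x_r+\sum_{h_i=a}\lambda_i\Bigr).
\]
\end{definition}

Conditions (P2) and (P3) are normalizations. We also write $\delta_e:=(e-1)^2/(2e)$.

\begin{thm}\label{mainthm}
Let $a\geq2$. The log del Pezzo surfaces $S$ of index $a$ with $(K_S^2)\geq\max\{a,8\}$ are exactly the surfaces of the following types for which the stated volume is at least $\max\{a,8\}$. Here $j\in\Z_{\geq0}$.
\begin{enumerate}
\item $\ty{P}_a(\gamma;j)$, where $\gamma$ is any $a$-path. The volume is $V(\gamma)-j$.
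\item $\ty{Q}_a(j)$, where $a$ is odd. The volume is $(a+2)^2/a-j$.
\item $\ty{PP}_a(e,e';j)$, where $a$ is odd, $(e,e')$ is one of $(1,1)$, $(1,3)$, $(1,5)$, $(3,3)$, and $e'\mid a$. The volume is $N_a-\delta_e-\delta_{e'}-j$.
\item $\ty{D_4}_a(j)$ and $\ty{D_5}_a(j)$, where $a$ is odd. The volume is $N_a-j$.
\end{enumerate}
The type and its parameters are determined by $S$. The types are constructed in Section \ref{ex_section}.
\end{thm}

A little higher up, the paths can be listed in closed form.

\begin{corollary}\label{listcor}
Let $a\geq4$. The log del Pezzo surfaces of index $a$ with $(K_S^2)>\frac54N_a$ are $\pr(1,1,a)$ for $a=5,7$, and the surfaces of type $\ty{P}_a(\gamma;j)$ with $\gamma$ in the table below and $V(\gamma)-j>\frac54N_a$. In the table,
\begin{itemize}
\item $e\geq3$ is an odd divisor of $a$;
\item $d\geq5$ is an odd divisor of $a$ with $d\equiv-a\pmod 3$;
\item $d'\geq4$ is a divisor of $2a$ with $d'\equiv a\pmod 3$.
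\end{itemize}
{\small
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l|l}
\gamma&\text{condition}&V(\gamma)&\text{non-Gorenstein points}\\ \hline
\gamma_1&&2N_a&\frac1{2a}(1,1)\\
\gamma_2&2\nmid a&\frac32N_a&\frac1{3a}(1,2)\\
\gamma_{21}(e)&2\nmid a&\frac32N_a-\delta_e&\frac1{3a}(1,2),\ \frac1e(2,-1)\\
\gamma_3&3\mid a+1&\frac43N_a&\frac1{4a}(1,3)\\
\gamma_3'&3\mid a+2&\frac43N_a-\frac13&\frac1{4a}(1,3)\\
\gamma_{31}(d')&3\nmid a&\frac43N_a-\frac{(d'-2)^2}{3d'}&\frac1{4a}(1,3),\ \frac1{d'}(3,-1)\\
\gamma_{32}(d)&3\nmid a&\frac43N_a-\frac13\delta_d&\frac1{4a}(1,3),\ \frac1d(3,-2)\\
\gamma_{321}(d,e)&3\nmid a,\ e<d&\frac43N_a-\frac13\delta_d-\delta_e&\frac1{4a}(1,3),\ \frac1d(3,-2),\ \frac1e(2,-1)
\end{array}
\]}
\end{corollary}

Since $\frac54N_a<2a$ for $a\geq4$, this list contains Fujita's. His five series are $\ty{P}_a(\gamma_1;j)$ with $j\leq4$. His types $\ty{A}_5$, $\ty{B}_4$, $\ty{C}_4$ belong to the infinite series given by $\gamma_2$, $\gamma'_3$, $\gamma_{31}(4)$. We also obtain a refinement of Jiang's bound.

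\begin{corollary}\label{boundcor}
Let $S$ be a log del Pezzo surface of index $a\geq6$ with $\nu$ non-Gorenstein points.
\begin{enumerate}
\item We have $(K_S^2)\leq(1+1/\nu)N_a$. The coefficient is optimal for every $\nu$: there are such surfaces with $a\to\infty$ and $(K_S^2)=(1+1/\nu)a+O(1)$.
\item If $S$ has a non-cyclic singular point, then $(K_S^2)\leq N_a$. Equality occurs for every odd $a$.
\end{enumerate}
\end{corollary}

All of this is deduced from the next theorem, whose threshold does not involve the index. For any $\varepsilon>0$ it covers the whole range $(K_S^2)\geq\varepsilon a$ as soon as $a>4/\varepsilon$. An \emph{$a$-forest} is a finite system of paths grouped into \emph{trees} (Definitions \ref{treedfn} and \ref{forestdfn}). The surface $B_n$ is obtained from $\pr^2$ by blowing up $n+1$ distinct points on a line and contracting the line.

\begin{thm}\label{genthm}
Let $a\geq1$. The singular log del Pezzo surfaces $S$ with $aK_S$ Cartier and $(K_S^2)>4$ are exactly the following:
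\begin{enumerate}
\item the surfaces $B_n$ with $n\geq2$ and $n\mid2a$;
\item the surfaces associated to $a$-forests of volume larger than $4$.
\end{enumerate}
In {\rm(2)}, every choice of centers allowed by the forest gives a log del Pezzo surface. Its volume is that of the forest, and its index is given by Proposition \ref{convprop}. The forest of $S$ can be chosen so that all but at most three trees are ordinary, and each tree contains at most three paths other than feathers.
\end{thm}

Theorem \ref{genthm} is a parametrization and not a list without repetitions, since different forests may give the same surface. The constant $4$ is the limit of the method (Remark \ref{sharprmk}).

As in \cite{N,FY,F}, we follow the pull-back $L$ of $-aK_S$ along contractions from the minimal resolution to a Hirzebruch surface. In those papers the contractions are dictated by the adjoint divisors $iK+L$. We first fix a $\pr^1$-fibration instead. One adjoint divisor then shows both that only one exceptional curve is horizontal, and that the singular fibers can be chosen independently. Each fiber is described by its Newton polygons.

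Several ingredients are borrowed. Adjoint systems of this kind are a standard tool for rank one surfaces, see \cite{Z}. The horizontal degree of the exceptional divisor is the invariant on which \cite{PP} is based; it is called height there, and is unrelated to our use of that word. The divisibility in (P1) is the condition defining $T$-cones, see \cite{AK}. The word feather is taken from \cite{FKZ}. The constant $4$ also appears in \cite{MZ}, in a criterion for a surface to be of cluster type.

\begin{nott}
The base field is algebraically closed, of any characteristic. For singularities of pairs we follow \cite{KoM}. Log del Pezzo surfaces are rational \cite[Proposition 3.6]{N}. A curve and its strict transforms have the same name. A chain of nonsingular rational curves with self-intersections $-b_1,\dots,-b_s$ is written $[b_1,\dots,b_s]$, and so is the continued fraction $b_1-1/(b_2-\cdots)$. A singular point is \emph{cyclic} if its minimal resolution is such a chain. It has type $\frac1d(b,b')$ if the chain is that of the toric singularity of this type. We write $F$ for a general fiber of a $\pr^1$-fibration, and $\sigma$ for the negative section of $\F_n$.
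\end{nott}

\section{Trees and blow-ups}

Fix $a\geq1$. Let $X$ be a nonsingular projective surface, let $E$ be a divisor on $X$ with simple normal crossing support, and put $L:=-aK_X-E$. The \emph{height} of a curve $C$ is $h(C):=a-\coeff_CE$, and its \emph{degree} is $(L\cdot C)$.

Let $\pi\colon X'\to X$ be the blow-up of a point $P$, with exceptional curve $\Gamma$. To give the center $P$ the \emph{weight} $w\in\Z$ is to put $E':=\pi^*E-(a-w)\Gamma$, so that $L'=\pi^*L-w\Gamma$. This lowers $(-K_X\cdot L)$ by $w$. If $D$ and $D'$ meet transversally at $P$ and contain the support of $E$ near $P$, then
\begin{equation}\label{hformula}
h(\Gamma)=h(D)+h(D')-w.
\end{equation}

Let $D$ be a nonsingular curve and let $P\in D$. Assume that $E=(a-x)D$ near $P$, and let $T$ be a curve germ transversal to $D$ at $P$. A \emph{toroidal blow-up} $X'\to X$ is a sequence of blow-ups of nodes of the total transform of $D+T$ over $P$. The components $C_v$ of this transform correspond to the primitive ray generators $v$ of a regular subdivision of the first quadrant, with $C_{(1,0)}=D$ and $C_{(0,1)}=T$. Given weights, let $\psi$ be the function which is linear on each cone and satisfies $\psi(v)=h(C_v)$. On each two-dimensional cone it is $\langle u,\cdot\rangle$ for some $u\in\Z^2$.

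\begin{lemma}\label{torlem}
\begin{enumerate}
\item Let $C_v$ be exceptional, $v=(m,p)$. If $u^-$ and $u^+$ give $\psi$ on the cones below and above $v$, then $u^+-u^-=(L'\cdot C_v)(-p,m)$.
\item On the cone containing $(1,0)$ we have $u=(x,a-W)$, where $W$ is the sum of the weights of the centers lying on $D$.
\item The sum of all weights is $\sum(m+p-1)(L'\cdot C_{(m,p)})$, taken over the exceptional curves.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v^\pm$ be the neighbors of $v$. Then $v^-+v^+=bv$ with $b=-(C_v^2)$. By adjunction,
\[
(L'\cdot C_v)=\psi(v^-)+\psi(v^+)-b\psi(v)=\langle u^+-u^-,v^+\rangle.
\]
As $\langle u^+-u^-,v\rangle=0$ and $\det(v,v^+)=1$, we get (1). If $f$ centers lie on $D$, then the neighbor of $D$ is $C_{(f,1)}$. Its height is $a+fx-W$ by \eqref{hformula}, which gives (2). Finally, (3) follows from $K_{X'/X}=\sum(m+p-1)C_{(m,p)}$.
\end{proof}

Since the slopes of a path increase, we have
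\begin{equation}\label{convex}
\langle u_\mu,v_i\rangle\leq h_i,\quad\text{with equality exactly for }\mu=i-1,\,i.
\end{equation}

\begin{definition}\label{treedfn}
Let $1\leq x\leq a$ and $W\geq1$ be integers. A \emph{tree of type $(x,W)$} consists of the following data, defined recursively and containing finitely many paths in all.
\begin{itemize}
\item A path with $u_0=(x,a-W)$, $y_r=a$ and $1\leq h_i\leq a$ for all $i$.
\item For each $i$, a possibly empty collection of branches of types $(h_i,W_{i1}),(h_i,W_{i2}),\dots$, said to be \emph{carried} by the $i$-th edge. We require $\sum_\mu W_{i\mu}\leq\lambda_i$, with equality if $h_i<a$.
\end{itemize}
Here a \emph{branch} is a tree with $p_1>0$. We call $W=\sum m_i\lambda_i$ the \emph{mass}. For a tree $\sT$ we put $\omega(\sT):=\sum(m+p-1)\lambda$, where the sum is over all edges of all paths in $\sT$.
\end{definition}

\begin{construction}\label{grow}
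Let $D$, $P$, $T$ be as above, and let $\sT$ be a tree of type $(x,W)$. We \emph{grow} $\sT$ on $D$ as follows. Take the smallest toroidal blow-up containing all the $C_{v_i}$, with the weights for which $\psi=\max_\mu\langle u_\mu,\cdot\rangle$. Then grow the branches carried by the $i$-th edge on $C_{v_i}$. For this use any distinct points which lie on no other $C_v$ and on no other component of $E$, and any transversal germs.

Lemma \ref{torlem} and induction give the following.
\begin{itemize}
\item[(G1)] Each new curve has positive height and nonnegative degree. Its degree is zero unless its height is $a$.
\item[(G2)] A branch lowers the degree of $D$ by $W$. For any tree, if $D$ has degree $W$ at the start, then (G1) holds for $D$ at the end.
\item[(G3)] The number $(-K\cdot L)$ drops by $\omega(\sT)$.
\end{itemize}
\end{construction}

\begin{example}
The \emph{feather of size $f\geq1$} is the branch with path $(x,a-fx),(0,a)$ which carries nothing. Its edge has normal $(f,1)$ and height $a$, and $W=\omega=fx$. Growing it means blowing up $f$ times along $D$, that is, eliminating the subscheme $fP\subset D$ in the sense of \cite[\S2]{N}. The result is a chain $[1,2,\dots,2]$ of curves of height $a$, whose $(-1)$-curve meets $D$.
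\end{example}

\begin{lemma}\label{masslem}
Consider a branch of type $(x,W)$.
\begin{enumerate}
\item We have $W\geq x$.
\item If the branch is not a feather, then $2W\geq a+x$.
\item If equality holds in {\rm(2)} and $x<a$, then growing the branch means blowing up $P$, and then one point of the exceptional curve outside $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $W<a$. By \eqref{convex},
\begin{equation}\label{lower}
a\geq h_i\geq m_ix+p_i(a-W)\geq x+a-W.
\end{equation}
This gives (1). Assume now that $2W\leq a+x$.

Suppose that the $i$-th edge carries a branch. Then (1) and \eqref{lower} give $W\geq m_i\lambda_i\geq\lambda_i\geq h_i\geq x+a-W\geq W$. So $2W=a+x$, the path has the single normal $(1,1)$, and it carries one branch, of type $(W,W)$.

Otherwise all the heights are $a$. If some $p_i\geq2$, then \eqref{lower} forces $2W=a+x$, $v_i=(1,2)$ and $i=1$. A later edge would also have $p\geq2$, so $r=1$. If all $p_i=1$, then the line through each edge contains $(0,a)$. Two consecutive edges would meet at this point, whereas $y_i<a$ for $i<r$. So $r=1$, and the branch is a feather.

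This proves (2). By (2), the branch of type $(W,W)$ above is a feather of size one. Hence both cases of equality give the blow-ups described in (3).
\end{proof}

\section{Log del Pezzo surfaces}

In this section we prove Theorem \ref{genthm}.

\subsection{The fibration}

\begin{lemma}\label{contrlem}
Let $(M,E)$ and $L$ be as in Section 2. Assume that all heights are positive, that $L$ is nef and big, and that every component of $E$ has degree zero. Then the curves of degree zero are contracted by a birational morphism $\alpha\colon M\to S$ onto a log del Pezzo surface, and $L=\alpha^*(-aK_S)$. The index of $S$ is $a/g$, where $g$ is the greatest common divisor of $a$ and all the heights.
\end{lemma}

\begin{proof}
Contract $(-1)$-curves of degree zero as long as possible, and call the result $(M',E')$. Then $L$ is the pull-back of $L'$. The curves $C\subset M'$ of degree zero have a negative definite intersection matrix, and $(E'\cdot C)=-a(K_{M'}\cdot C)\leq0$. Hence $E'$ is effective. The pair $(M',E'/a)$ is klt, since it is crepant to $(M,E/a)$.

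We use the base point free theorem (\cite[Theorem 3.3]{KoM}, and \cite[Theorem 0.4]{T} in positive characteristic): if $A\not\equiv0$ is a nef Cartier divisor on a projective klt surface pair $(X,\Delta)$, and $A-(K_X+\Delta)$ is nef and big, then $|mA|$ is free for all large $m$. It shows that the integral divisor $L'/g$ is the pull-back of an ample Cartier divisor on a normal surface $S$. Since $E'$ is contracted, this divisor is $-(a/g)K_S$. So $S$ is a log del Pezzo surface whose index divides $a/g$. Conversely, if $a'K_S$ is Cartier, then $a'E/a$ is integral, and so $a/g$ divides $a'$.
\end{proof}

For example, blow up $n+1\geq3$ distinct points on a line $D\subset\pr^2$, and take $a=n$, $E=(n-2)D$. Then $L\sim2nH+2D$, where $H$ is the pull-back of a line. So $B_n$ is a log del Pezzo surface of volume $4+4/n$ and index $n/\gcd(n,2)$.

\begin{lemma}\label{adjlem}
Let $M$ be a nonsingular projective rational surface with a $\pr^1$-fibration. Let $H$ be a reduced curve without vertical components such that $(H\cdot F)\geq2$. Then $|K_M+H+2F|\neq\emptyset$.
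\end{lemma}

\begin{proof}
The curve $H+F$ is reduced and connected. Thus $p_a(H+2F)=p_a(H+F)+(H\cdot F)-1\geq1$. By the Riemann--Roch theorem, $h^0(K_M+H+2F)\geq p_a(H+2F)$.
\end{proof}

\begin{proposition}\label{fibprop}
Let $S$ be a singular log del Pezzo surface with $(K_S^2)>4$ which is none of the $B_n$, and let $\alpha\colon M\to S$ be its minimal resolution. Then $M$ has a $\pr^1$-fibration for which exactly one $\alpha$-exceptional curve is horizontal, and this curve is a section.
\end{proposition}

\begin{proof}
Put $A:=\alpha^*(-K_S)$. Take any $\pr^1$-fibration on $M$, and let $H$ be the sum of the horizontal $\alpha$-exceptional curves. If $(H\cdot F)\geq2$, then Lemma \ref{adjlem} gives
\[
0\leq(A\cdot K_M+H+2F)\leq-(K_S^2)+4,
\]
which is false. It remains to find a fibration with $H\neq0$. Suppose that there is none.

A curve $C$ which is not $\alpha$-exceptional has $(K_M\cdot C)<0$, so $(C^2)\geq-1$. Hence $M$ has no birational morphism to $\F_n$ with $n\geq2$. Since $S$ is singular, $M$ is therefore a blow-up of $\pr^2$. For each blown-up point $P\in\pr^2$, the first exceptional curve over $P$ is a section of the pencil of lines through $P$. So it is a $(-1)$-curve on $M$, and only distinct points of $\pr^2$ are blown up. An $\alpha$-exceptional curve is vertical for all these pencils, so it is a line through all the points. Thus $S$ is some $B_n$, a contradiction.
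\end{proof}

\begin{remark}\label{sharprmk}
The proposition fails for volume $4$. The toric surface with rays $(\pm1,\pm1)$ has volume $4$ and four $A_1$-points. The sum of its four exceptional curves is divisible by $2$ in the Picard group, so $(H\cdot F)$ is always even.
\end{remark}

\subsection{From forests to surfaces}

\begin{definition}\label{forestdfn}
An \emph{$a$-forest} $(k;\sT_1,\dots,\sT_b)$, $b\geq0$, consists of an integer $1\leq k\leq a$ and trees $\sT_\mu$ of types $(\xi_\mu,a+k)$, such that
\begin{equation}\label{neq}
nk=2a-\sum_\mu(a-\xi_\mu)
\end{equation}
for some integer $n\geq2$. Its \emph{volume} is
\begin{equation}\label{volformula}
V:=\frac1a\Bigl((n+2)(a+k)-\sum_\mu\omega(\sT_\mu)\Bigr).
\end{equation}
A \emph{realization} $(M,E)$ is obtained as follows. On $\F_n$ take distinct fibers $l_\mu$ and the divisor $(a-k)\sigma+\sum(a-\xi_\mu)l_\mu$. Then grow $\sT_\mu$ on $l_\mu$, with all centers outside $\sigma$.

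The \emph{ordinary tree of size $t\geq1$} is the path $(a,-k),(a,0),(a-ta,a)$, carrying nothing. It lowers $V$ by $t$. It produces an \emph{ordinary fiber}: a chain $[1,2,\dots,2,1]$ of $t+1$ curves, one end of which meets $\sigma$.
\end{definition}

\begin{proposition}\label{convprop}
Every realization of an $a$-forest of volume $V>4$ satisfies the assumptions of Lemma \ref{contrlem}, and $\sigma$ is its only horizontal curve of degree zero. The resulting \emph{associated surface} is singular and has volume $V$. Its index is $a/g$, where $g$ is the greatest common divisor of $a$, $k$ and the coordinates of the vertices of all paths in the forest.
\end{proposition}

\begin{proof}
On $\F_n$ we have $(L\cdot F)=a+k$, and $(L\cdot\sigma)=0$ by \eqref{neq}. So $(-K\cdot L)=(n+2)(a+k)$ there. By (G1)--(G3), all heights on $M$ are positive, vertical curves have nonnegative degree, and components of $E$ have degree zero. Moreover $(-K_M\cdot L)=aV$, and hence $(L^2)=a^2V$. Thus $L$ is big, and only finitely many curves have degree at most zero.

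Suppose that some horizontal curve $C\neq\sigma$ has degree at most zero. Choose it so that $\tau:=-(L\cdot C)/(F\cdot C)\geq0$ is maximal. Then $L+\tau F$ is nef and is trivial on $C$. By Lemma \ref{adjlem},
\[
0\leq(L+\tau F\cdot K_M+\sigma+C+2F)=-aV-\tau+2(a+k)<0.
\]
So there is no such curve, and Lemma \ref{contrlem} applies. The image of $\sigma$ is a singular point, because $\sigma$ has log discrepancy $k/a\leq1$. The formula for the index holds because two adjacent rays of a regular subdivision form a basis of $\Z^2$.
\end{proof}

\subsection{From surfaces to forests}\label{setup}

Let $S$ and $M$ be as in Proposition \ref{fibprop}, with $aK_S$ Cartier. Put $V:=(K_S^2)$ and $L:=\alpha^*(-aK_S)=-aK_M-E$. All heights lie in $\{1,\dots,a\}$. A component of a reducible fiber is either $\alpha$-exceptional and of degree zero, or a $(-1)$-curve of height $a$ and positive degree.

Let $\sigma$ be the exceptional section, $n:=-(\sigma^2)$ and $k:=h(\sigma)$. In each fiber let $l$ be the component meeting $\sigma$. As $l$ has multiplicity one, the fiber can be contracted onto $l$. This gives a morphism $M\to\F_n$ which is an isomorphism near $\sigma$. We push $L$ and $E$ forward to the intermediate surfaces, so that each center acquires a weight. The weights are positive, since the total transform on $M$ of an exceptional curve contains a $(-1)$-curve. They add up to $(n+2)(a+k)-aV$.

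We say that a center lies on a curve if it lies on its strict transform. Let $D$ be a fiber component on an intermediate surface. Its degree there is at least the sum of the weights of the remaining centers on $D$. Equality holds if $D$ is $\alpha$-exceptional.

A center $P\in D$ on this surface is \emph{free} if it is on no other component of the fiber. Its \emph{mass} $W$ is the sum of the weights of those centers over $P$, including $P$, which lie on $D$. If there are $f$ of them, then the last one produces a curve of height $a+fh(D)-W$. Thus
\begin{equation}\label{massineq}
W\geq fh(D).
\end{equation}
We call $P$ \emph{simple} if all centers over $P$ lie on $D$.

\begin{lemma}\label{existlem}
The blow-ups over a free center $P\in D$ of mass $W$ are obtained by growing a branch of type $(h(D),W)$. This branch is a feather if and only if $P$ is simple. Each reducible fiber is obtained by growing a tree of type $(h(l),a+k)$ on $l$. In both cases the transversal germ $T$ can be prescribed.
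\end{lemma}

\begin{proof}
Take the largest toroidal blow-up for $D+T$ which is dominated by $M$. Its exceptional curves have nonnegative degree. By Lemma \ref{torlem}, the vectors $u$ giving $\psi$ form a path from $(h(D),a-W)$ to the line $y=a$. The edges correspond to the exceptional curves of positive degree, and the lengths are these degrees. Every exceptional $(-1)$-curve of this blow-up has positive degree, so the blow-up is the smallest one containing the $C_{v_i}$.

The remaining centers on this surface over $P$ are not nodes, and they lie on curves of positive degree. So they are free centers on the $C_{v_i}$. Their masses satisfy the condition of Definition \ref{treedfn}, and we conclude by induction on the number of centers. If $P$ is simple, then the curves over $P$ form a chain $[1,2,\dots,2]$ in which only $C_{(f,1)}$ has positive degree. So we get a feather, and the converse is clear.

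For a fiber the argument is the same. If $l$ has positive degree after the toroidal blow-up, we add a first edge with normal $(1,0)$ and with this degree as its length.
\end{proof}

We fix the germs as follows. For a fiber put $G_0:=l$. For a non-simple free center $P\in D$ put $G_0:=D$ and $P_0:=P$. As long as $G_\mu$ has a non-simple free center, choose one, call it $P_\mu$, and let $G_{\mu+1}$ be its exceptional curve. The process stops at some $G_t$. Let $T$ be the image of a germ meeting $G_t$ transversally at a general point. Then $T$ is transversal to $G_0$, we have $G_\mu=C_{(1,\mu)}$, and all slopes are at most $t$. We make this choice at every stage, and call the resulting trees \emph{normalized}.

\begin{lemma}\label{normlem}
Consider the normalized tree of a fiber or of a non-simple free center.
\begin{enumerate}
\item Let $m_i=1$. Assume that $i<r$, or that the $i$-th edge carries a branch other than a feather. Then $p_i<t$, the center $P_{p_i}$ has mass $a-y_i$, and $2(a-y_i)\geq a+h_i$.
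\item The tree of a fiber contains at most three paths other than feathers.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Either assumption excludes $p_i=t$. The mass is given by Lemma \ref{torlem} (2), applied to $G_{p_i}$ and $T$. The inequality is Lemma \ref{masslem} (2).

(2) Let $\kappa$ be the number of such paths in a tree of mass $W$. We claim that $2W>\kappa a$. If $\kappa=1$, this is Lemma \ref{masslem} (2) for a branch, and it is trivial for a fiber. Otherwise let $W_1,\dots,W_s$ be the masses of the branches other than feathers which the first path carries. Let the $i$-th edge be the last one carrying any of them, say that of mass $W_s$. If $m_i\geq2$, then $W\geq\sum W_\mu+W_s$. If $m_i=1$, then $W\geq\sum W_\mu+(a-y_i)$. In both cases $W>\sum W_\mu+a/2$, and the claim follows by induction. For a fiber $W=a+k\leq2a$, so $\kappa\leq3$.
\end{proof}

\subsection{Local properties}

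A reducible fiber is of the \emph{first kind} if $l$ is $\alpha$-exceptional. It is of the \emph{second kind} if it is neither of the first kind nor ordinary.

For a fiber of the first kind put $x:=h(l)$. Let $R$ be the connected component containing $l$ of the union of the $\alpha$-exceptional curves in the fiber. Let $Z$ be the $\Q$-divisor on $R$ such that $\sigma+Z$ is numerically trivial on $R$. Put $z:=\coeff_lZ$ and $c:=1-(x-kz)/a$.

\begin{lemma}\label{firstlem}
If $R$ is a chain $[b_1,\dots,b_s]$ beginning with $l$, and $[b_1,\dots,b_s]=q/q'$ in lowest terms, then
\[
c=1-1/q,\qquad qx=a+kq'.
\]
Otherwise $c\geq1$. In particular $c\geq1/2$.
\end{lemma}

\begin{proof}
Let $E_R$ be the part of $E$ supported on $R$, and let $\Theta:=(E_R+kZ)/a$. Then $K_M+\sigma+\Theta$ is numerically trivial on $R$, and $c=\coeff_l\Theta$. For a chain beginning with $l$, Cramer's rule gives $z=q'/q$ and $1-c=1/q$.

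Otherwise some component $D$ of $R$ meets at least three other components of $\sigma+R$. Let $\Theta_0$ be the reduced chain from $l$ to $D$, plus one half of each of two further components of $R$ meeting $D$. By adjunction, $K_M+\sigma+\Theta_0$ is nef on $R$. As $R$ is negative definite, $\Theta\geq\Theta_0$.
\end{proof}

\begin{lemma}\label{secondlem}
For a fiber of the second kind there is an integer $1\leq s<k$ such that the weights in the fiber add up to at least $(a+s)^2/(2s)$.
\end{lemma}

\begin{proof}
Since $l$ is a $(-1)$-curve, exactly one center lies on it. Write its weight as $a+s$. Then $s\geq0$ by \eqref{massineq}, and $k-s=(L\cdot l)>0$. Let $\Gamma_1$ be its exceptional curve. As long as exactly one center lies on $\Gamma_\mu$, let $\Gamma_{\mu+1}$ be the exceptional curve of that center. The center is free. It has weight $a+s$, because $\Gamma_\mu$ is a $(-2)$-curve on $M$. So $h(\Gamma_\mu)=a-\mu s$.

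The process stops at some $\Gamma_t$. If no center lay on $\Gamma_t$, the fiber would be ordinary. So at least two do, with total weight $a+s$, and \eqref{massineq} gives $a+s\geq2(a-ts)$. Hence $s\geq1$ and $t+1\geq(a+s)/(2s)$. The weights considered so far add up to $(t+1)(a+s)$.
\end{proof}

\begin{proposition}\label{volprop}
Let $\chi:=2-\sum c$, the sum being over the fibers of the first kind. Then
\[
V\leq\chi\frac{(a+k)^2}{ak}-\sum_{\text{second kind}}\frac{(a+s)^2}{2as}.
\]
\end{proposition}

\begin{proof}
Contract each fiber which is not of the first kind onto its component $l$. On the resulting surface $M'$ we still have $(L'\cdot E')=0$. Hence
\[
(L'^2)=a(-K_{M'}\cdot L')\geq a^2V+a\sum\frac{(a+s)^2}{2s}.
\]
Put $\theta:=-((\sigma+\sum Z)^2)=n-\sum z>0$. The equality $(L\cdot\sigma)=0$ reads $nk=2a-\sum(a-x)$, so $k\theta=a\chi$. The divisor $H:=\sigma+\sum Z+\theta F$ has $(H^2)=\theta$ and $(L'\cdot H)=\theta(a+k)$. The Hodge index theorem gives $(L'^2)\leq\theta(a+k)^2$.
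\end{proof}

\begin{proof}[Proof of Theorem \ref{genthm}]
The listed surfaces have the required properties, by Proposition \ref{convprop} and the example after Lemma \ref{contrlem}. Conversely, let $S$ be none of the $B_n$. Describe the ordinary fibers by ordinary trees, and the other reducible fibers by normalized trees. Since $(L\cdot\sigma)=0$, they form an $a$-forest, and $(M,E)$ is a realization of it. The bound on the number of paths is Lemma \ref{normlem} (2).

The function $(a+s)^2/s$ decreases on $(0,a]$. So if there are $b$ fibers of the first or second kind, Proposition \ref{volprop} gives $0<V\leq(2-b/2)(a+k)^2/(ak)$. Thus $b\leq3$.
\end{proof}

\section{Examples}\label{ex_section}

We now define the types in Theorem \ref{mainthm}. Each is given by a class of $a$-forests. Besides the trees named below, the forest contains ordinary trees of total size $j$. A surface \emph{of that type} is any surface associated to such a forest. In all cases $\gcd(a,k)=1$, so the index is $a$ by Proposition \ref{convprop}.

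\subsection{Special forests}

\begin{example}\label{exP}
Let $\gamma$ be an $a$-path. A \emph{tree over $\gamma$} is obtained by letting each edge with $h_i<a$ carry feathers of total size $\lambda_i/h_i$. Geometrically, we make the toroidal blow-up given by $\gamma$. Then on each such $C_{v_i}$ we eliminate a subscheme of length $\lambda_i/h_i$ which avoids $\sigma$ and the nodes. We have
\[
\omega=\sum_i(m_i+p_i)\lambda_i-\sum_{h_i=a}\lambda_i=(a+1)+x_0-x_r-\sum_{h_i=a}\lambda_i.
\]
The type $\ty{P}_a(\gamma;j)$ has $k=1$ and one tree over $\gamma$. Then $n=a+x_0$, and \eqref{volformula} gives the volume $V(\gamma)-j$. This computation does not use (P2) or (P3).
\end{example}

\begin{example}
Let $a$ be odd. The type $\ty{Q}_a(j)$ has $k=2$ and only ordinary trees. Then $n=a$, and the volume is $(a+2)^2/a-j$. For $j=0$ the surface is $\pr(1,1,a)$.
\end{example}

\begin{example}\label{exD}
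Let $a$ be odd. Let $\sH$ be the branch with path $(1,\frac{a-1}2),(-a,a)$ which carries nothing. Its normal is $(1,2)$, and it gives the two blow-ups of Lemma \ref{masslem} (3). The following types have $k=1$ and one tree which is not ordinary.
\begin{itemize}
\item $\ty{D_4}_a(j)$: the path $(1,-1),(1,a)$, carrying two copies of $\sH$.
\item $\ty{D_5}_a(j)$: the path $(1,-1),(\frac{1-a}2,a)$, carrying one copy of $\sH$.
\end{itemize}
In both cases $n=a+1$ and $\omega=2(a+1)$, so the volume is $N_a-j$. The dual graph of the non-Gorenstein point has the shape $D_4$ or $D_5$. The curve $\sigma$ is the end of a longest arm, and the other components are $(-2)$-curves.
\end{example}

\subsection{Special paths}

\begin{example}\label{extable}
An $a$-path is determined by $x_0$, its normals and $y_1,\dots,y_{r-1}$. Under the conditions of Corollary \ref{listcor} we define the following $a$-paths; we allow $a=3$ as well. When $3\nmid a$, let $p\in\{1,2\}$ satisfy $3\mid a+p$.
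{\small
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l|l}
\gamma&x_0&\text{normals}&y_1,\dots,y_{r-1}\\ \hline
\gamma_1&a&(1,0)&\\
\gamma_2&(a+1)/2&(1,0)&\\
\gamma_{21}(e)&(a+1)/2&(2,1),\ (1,\frac{e-1}2)&a/e\\
\gamma_3&(a+1)/3&(1,0)&\\
\gamma'_3&(a+2)/3&(1,0),\ (1,1)&(a-1)/3\\
\gamma_{31}(d')&(a+p)/3&(3,p),\ (1,\frac{d'+p-3}3)&2a/d'\\
\gamma_{32}(d)&(a+p)/3&(3,p),\ (1,\frac{d+2p-3}6)&a/d\\
\gamma_{321}(d,e)&(a+p)/3&(3,p),\ (2,\frac{d+2p}3),\ (1,\frac{d+2p+3e-6}6)&a/d,\ a/e
\end{array}
\]}
The divisibility and congruence conditions make the normals and the lengths $\lambda_i=(y_i-y_{i-1})/m_i$ integral. Apart from $\gamma_1$, the edges of height $a$ are those with $m_i\geq2$. For the other edges, $\lambda_i/h_i$ is $3$ in $\gamma_3$, is $2$ in $\gamma_2$ and $\gamma_{32}(d)$, and is $1$ otherwise. Substitution in Definition \ref{pathdfn} gives the values of $V(\gamma)$ in Corollary \ref{listcor}.

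The non-Gorenstein points are found as follows. The point to which $\sigma$ contracts has the chain $[n]$, $[n,2]$, $[n,3]$ or $[n,2,2]$, with $n=a+x_0$. Each edge of height $a$ with $m_i\geq2$ is followed by one more point. Put $v':=v_{i+1}$ if $h_{i+1}=a$, and $v':=(\lambda_r/h_r)v_r+(0,1)$ otherwise. The chain of this point is that of the cone spanned by $v_i$ and $v'=(m',p')$. So its type is $\frac1\Delta(m_i,-m')$, where $\Delta=\det(v_i,v')$.
\end{example}

\begin{example}
Let $a$ be odd, let $e\leq e'$ be positive divisors of $a$, and put $\gamma_{21}(1):=\gamma_2$. The type $\ty{PP}_a(e,e';j)$ has $k=1$, a tree over $\gamma_{21}(e)$ and a tree over $\gamma_{21}(e')$. Then $n=a+1$. A tree over $\gamma_{21}(e)$ has $\omega=a+1+a\delta_e$, so the volume is $N_a-\delta_e-\delta_{e'}-j$.
\end{example}

\section{Proof of Theorem \ref{mainthm}}

By Section \ref{ex_section}, all the surfaces listed in Theorem \ref{mainthm} have the stated index and volume. Conversely, let $S$ have index $a\geq2$ and volume $V\geq\max\{a,8\}$. The surfaces $B_n$ have volume at most $6$, so we are in the situation of Section \ref{setup}. We keep its notation.

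\subsection{The case $k\geq2$}

We show that $S$ is of type $\ty{Q}_a(j)$.

Assume first that there is no fiber of the first kind. Then $nk=2a$ and $\chi(a+k)^2/(ak)=(n+2)^2/n$. Suppose that there is a fiber of the second kind, and apply Proposition \ref{volprop}. If $k=2$, then $s=1$ and
\[
V\leq\frac{a^2+6a+7}{2a}<\max\{a,8\}.
\]
If $k\geq3$, then $V<n+2+4/n$, because $(a+s)^2>4as$. This bound is less than $8$ for $n\leq5$, and at most $3n/2\leq a$ for $n\geq6$. So all reducible fibers are ordinary, and the index is $a/\gcd(a,k)$. As $k\mid2a$, it follows that $k=2$ and that $a$ is odd. This is the type $\ty{Q}_a(j)$.

Assume next that there is a fiber of the first kind, so that $\chi\leq3/2$. We derive a contradiction. With $\rho:=a/k\geq1$ we have $\frac32(\rho+1)^2/\rho\geq\max\{k\rho,8\}$. This gives $\rho\geq3$, and then $k\leq8/3$. So $k=2$, $a\geq6$, and
\[
\chi\geq\frac{2a\max\{a,8\}}{(a+2)^2}\geq\frac{32}{25}.
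\]
The middle term exceeds $4/3$ for $a\neq8$, and exceeds $3/2$ for $a\geq13$. By Lemma \ref{firstlem} there is exactly one fiber of the first kind. Either $q=2$ and $a\leq12$, or $q=3$ and $a=8$. The equations $qx=a+2q'$ and $2n=a+x$ leave three cases. We list them with the bound that $V\geq\max\{a,8\}$ imposes on the sum $\Sigma=(n+2)(a+2)-aV$ of all weights:
\[
\begin{array}{c|ccc}
(a,n,x)&(6,5,4)&(10,8,6)&(8,6,4)\\ \hline
R&[2]&[2]&[2,2]\\
\Sigma&\leq8&\leq20&\leq16
\end{array}
\]
Two centers lie on $l$, with weights $w_1+w_2=a+2$. Call their exceptional curves $G$ and $G'$. Any other reducible fiber would add at least $a$ to $\Sigma$, so there is none. It is enough to show that all weights are even. Indeed, $a$, $k$ and $x$ are even, so all heights are then even by \eqref{hformula}, and the index is less than $a$.

Let $R=[2]$. If the two centers are distinct points of $l$, then $G$ and $G'$ are $(-1)$-curves on $M$, and the only weights are $x,x$. Otherwise $G'$ is a $(-1)$-curve on $M$. Write $w_1=x+\eta$ and $w_2=x-\eta$. After the two blow-ups, $G$ has height $a-\eta$ and degree $2\eta$. If $\eta=0$, there is no further center. If $\eta>0$, then $2\eta\geq a-\eta$ by \eqref{massineq}, and $a+2+2\eta\leq\Sigma$. So $a=10$ and $\eta=4$. By \eqref{massineq} only one more center lies on $G$. The weights $10,2,8$ exhaust $\Sigma$.

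Let $R=[2,2]$. Its second component has height $6$. If the two centers are distinct points of $l$, their weights are $4$ and $6$. One more center, of weight $6$, lies on the second component of $R$, and these weights exhaust $\Sigma$.

Otherwise $G'$ is the second component of $R$. Exactly one center lies on it, of weight $w_2$, and $w_2\leq5$ as $w_2\leq w_1$. By \eqref{massineq} this center is not free, so it is $G\cap G'$. Its exceptional curve meets $R$ and is therefore a $(-1)$-curve on $M$. After these three blow-ups, $G$ has height $12-w_1$ and degree $w_1-2w_2=3w_1-20\neq0$. So \eqref{massineq} gives $w_1\geq8$, while $2w_1\leq\Sigma\leq16$. The weights are $8,2,2,4$. This completes the case $k\geq2$.

\subsection{The fibers in the case $k=1$}

From now on $k=1$. By Lemma \ref{secondlem} there is no fiber of the second kind. Consider a fiber of the first kind. Since $(E\cdot l)=-a(K_M\cdot l)\leq0$ and $\sigma\leq E$, the curve $l$ is a component of $E$. So $x<a$.

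\begin{lemma}\label{k1lem}
Either the normalized tree of the fiber is a tree over an $a$-path, or $a$ is odd and the fiber is one of the two in Example \ref{exD}.
\end{lemma}

\begin{proof}
If $p_1>0$, then all centers on $l$ belong to the toroidal blow-up. There are at least two of them, so $C_{(2,1)}$ occurs, and hence $p_1/m_1<1$. Thus (P2) holds in any case.

Suppose that the $i$-th edge carries a branch other than a feather. Then $2\lambda_i\geq a+h_i$ by Lemma \ref{masslem}. If $m_i=1$, then also $2(a-y_i)\geq a+h_i$ by Lemma \ref{normlem}. Hence
\[
a+1\geq a-y_{i-1}=m_i\lambda_i+(a-y_i)\geq a+h_i\geq a+1.
\]
So $i=1$, $h_1=1$ and $m_1\leq2$. By (P2), $x=1$ and $v_1$ is $(1,0)$ or $(2,1)$. In the first case $l$ has exactly two free centers. In the second case $r=1$, and $C_{(2,1)}$ has exactly one. These centers are not simple and have mass $(a+1)/2$. By Lemma \ref{masslem} (3), we get the fibers of Example \ref{exD}.

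Suppose now that all branches are feathers. Then (P1) holds. An edge of height $a$ carries nothing. Otherwise $\lambda_i\geq a$, so $m_i=1$ and $y_{i-1}\leq0$, which gives $h_i\leq x_{i-1}\leq x<a$.

Finally, assume that $h_r=a$ and $x_r=-\mu a$ with $\mu\in\Z$. Then $v_r=m_r(1,\mu)+(0,1)$. We have $\mu\geq0$ since $v_r\neq(1,0)$, and $\mu<t$. For $i<r$, \eqref{convex} gives $a\geq h_i>a(p_i-\mu m_i)$, so the slope of the $i$-th edge is at most $\mu$. Thus $P_\mu$ is simple, contrary to its choice. This proves (P3).
\end{proof}

In the next two lemmas the fiber is given by an $a$-path $\gamma$ as in Lemma \ref{k1lem}. Then $R$ is a chain beginning with $l$. It consists of the curves $C_v$ in the fiber which precede every edge of height $a$. So $q$ and $q'$ are defined. From $qx=a+q'$ we get $\gcd(a,q)=1$.

\begin{lemma}\label{qlem}
Let $h_i=a$. Then $y_i>0$, $m_i\leq q$, and $h_\mu/m_\mu>a/m_i$ for all $\mu>i$. If $i=1$, then $v_1=(q,q')$.
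\end{lemma}

\begin{proof}
Clearly $y_i>0$ for $i\geq2$. If $h_1=a$, then $v_1\neq(1,0)$, so $m_1\geq2$ by (P2), and again $y_1>0$. The inequality for $\mu>i$ now follows from
\[
\frac{h_{\mu+1}}{m_{\mu+1}}-\frac{h_\mu}{m_\mu}=y_\mu\Bigl(\frac{p_{\mu+1}}{m_{\mu+1}}-\frac{p_\mu}{m_\mu}\Bigr).
\]
In particular, the $m_i$ of the edges of height $a$ strictly decrease. For the first such edge, $m_i$ is the determinant of the positive definite matrix $(-(C\cdot C'))_{C,C'\subset R}$ on the toroidal blow-up. The feathers only increase the diagonal entries, and afterwards the determinant is $q$. So $m_i\leq q$. If $i=1$, no feather meets $R$. Then $m_1=q$ and $p_1=qx-a=q'$.
\end{proof}

\begin{lemma}\label{smallq}
If $a\geq3$ and $q=2$, then $\gamma$ is $\gamma_2$ or $\gamma_{21}(e)$. If $a\geq3$ and $q=3$, then $\gamma$ is one of the last five paths in Example \ref{extable}.
\end{lemma}

\begin{proof}
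We first determine what follows an edge with $h_i=a$. It is not the last edge. Otherwise $m_rx_r=a(1-p_r)$ and $m_r\mid1-p_r$, contrary to (P3). The divisibility is clear if $m_r\leq2$, and it follows from $3\nmid a$ if $m_r=3$.

If $h_{i+1}=a$, then $m_{i+1}<m_i$, and we put $v':=v_{i+1}$. If $h_{i+1}<a$, write $\lambda_{i+1}=fh_{i+1}$. By Lemma \ref{qlem},
\[
a>m_{i+1}\lambda_{i+1}>fm_{i+1}^2a/m_i.
\]
So $m_{i+1}=1$ and $f<m_i$. Moreover $y_{i+1}>h_{i+1}>a/3$, so $i+1=r$ by Lemma \ref{normlem} (1). In this case we put $v':=fv_r+(0,1)$.

In both cases $v'=(m',p')$ is primitive, $m'<m_i$ and $\langle u_i,v'\rangle=a$. Therefore
\begin{equation}\label{yeq}
y_i=\frac{a(m_i-m')}{m_ip'-m'p_i}.
\end{equation}
In particular no edge of height $a$ has $m_i=1$. If $m_i=2$, then $i+1=r$, $f=1$, and $y_i=a/e$ with $e\geq3$ odd.

Suppose that $h_1=a$, so that $v_1=(q,q')$. For $q=2$ we have just obtained $\gamma_{21}(e)$. Let $q=3$, so that $q'\equiv-a\pmod3$. We use \eqref{yeq} and $0<y_1<a$. If $m'=1$, then $d':=3p'-q'$ satisfies the conditions of Corollary \ref{listcor}, and $\gamma=\gamma_{31}(d')$. If $m'=2$, the same holds for $d:=3p'-2q'$. Then $\gamma=\gamma_{32}(d)$ if $h_2<a$, and $\gamma=\gamma_{321}(d,e)$ if $h_2=a$. In the last case $e<d$, because $y_1<y_2$.

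Suppose that $h_1<a$, so that $C_{v_1}\subset R$. The chain $R$ is $[2]$, $[3]$ or $[2,2]$. If $C_{v_1}\neq l$, then $R=[2,2]$, $v_1=(2,1)$ and $h_1=(2a+1)/3$. This contradicts $m_1h_1\leq a+1$. So $v_1=(1,0)$ and $\lambda_1=fx$ for some $f$.

If $r=1$, then $R=[f]$, and $\gamma$ is $\gamma_2$ or $\gamma_3$. If $r>1$, then Lemma \ref{normlem} (1) gives $(2f+1)x\leq a+2$. Hence $f=1$ and $q=3$. If $R=[2,2]$, equality holds, and Lemma \ref{masslem} (3) shows that $\gamma=\gamma'_3$. If $R=[3]$, then the neighbor of $l$ in the toroidal blow-up is $C_{(2,1)}$, and it is not in $R$. So $v_2=(2,1)$, $h_2=a$ and $y_2\geq x+1>a/3$. This contradicts $y_2=a/e$ with $e\geq3$.
\end{proof}

\subsection{The case $k=1$}

If there is no fiber of the first kind, then $S$ is of type $\ty{P}_a(\gamma_1;j)$. If there is exactly one, then Lemma \ref{k1lem} gives the types $\ty{P}_a$, $\ty{D_4}_a$ and $\ty{D_5}_a$.

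Assume that there are at least two. By Proposition \ref{volprop},
\[
\chi\geq\frac{a\max\{a,8\}}{(a+1)^2}\geq\frac{64}{81}>\frac34.
\]
By Lemmas \ref{firstlem} and \ref{k1lem} there are exactly two, and both are given by $a$-paths. Their values of $q$ are $(2,2)$ or $(2,3)$. In the second case $\chi=5/6$, which forces $8\leq a\leq10$. This is impossible, since $a$ is then prime to $6$.

In the first case $a$ is odd, and $S$ is of type $\ty{PP}_a(e,e';j)$ by Lemma \ref{smallq}. From $V\geq8$ we get $a\geq7$. From $V\geq a$ we get $\delta_e+\delta_{e'}\leq2+1/a\leq15/7$. As $\delta_3=2/3$, $\delta_5=8/5$ and $\delta_7=18/7$, this leaves the four pairs in the theorem.

\subsection{Uniqueness}

Let $M$ be a realization of one of the listed types, with $V\geq8$. We claim that it has no $(-1)$-curve of degree zero. A $(-1)$-curve over $\F_n$ corresponds to an edge which carries nothing, so its degree is positive. The curve $l$ has positive degree in an ordinary fiber, and $(l^2)=-2$ in Example \ref{exD}. For an $a$-path other than $\gamma_1$ we also have $(l^2)\leq-2$. If $p_1>0$, this follows from (P2). If $p_1=0$, then $l$ carries a feather, and either $r>1$ or $\lambda_1/h_1\geq2$. This proves the claim, so $M$ is the minimal resolution of $S$.

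If $F'$ were a fiber of another $\pr^1$-fibration on $M$, the Hodge index theorem would give
\[
2a^2V\leq(L^2)((F+F')^2)\leq(L\cdot F+F')^2\leq(3a+k)^2<16a^2.
\]
So the fibration is unique. Hence $\sigma$, $k$, $j$ and the reducible fibers are determined by $S$.

Consider a fiber grown from an $a$-path. The only possible non-simple free center on $C_{(1,\mu)}$ is its point on $T$. By (P3), this point is a non-simple center whenever $\mu<p_r/m_r$. So the normalization of Section \ref{setup} involves no choice of centers, and it recovers the path. Theorem \ref{mainthm} is proved. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{listcor}]
For $a\geq4$, the inequality $V>\frac54N_a$ implies $V\geq\max\{a,8\}$. For $a=4$ this uses $aV\in\Z$. So Theorem \ref{mainthm} applies. The types $\ty{PP}_a$, $\ty{D_4}_a$ and $\ty{D_5}_a$ have $V\leq N_a$. For $\ty{Q}_a(j)$ the inequality holds exactly when $j=0$ and $a=5,7$. For $\ty{P}_a(\gamma;j)$ with $\gamma\neq\gamma_1$, Proposition \ref{volprop} gives $V\leq(1+1/q)N_a$. So $q\leq3$, and Lemma \ref{smallq} applies.
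\end{proof}

\begin{proof}[Proof of Corollary \ref{boundcor}]
Assume that $V>N_a$. Since $a\geq6$, Theorem \ref{mainthm} shows that $S$ is of type $\ty{P}_a$ or $\ty{Q}_a$. In both types the curves of degree zero form chains. Together with Example \ref{exD}, this proves (2).

For $\ty{Q}_a(j)$ and $\ty{P}_a(\gamma_1;j)$ we have $\nu=1$ and $V\leq2N_a$. Otherwise $V\leq(1+1/q)N_a$, and we must show that $\nu\leq q$. The divisor $E$ is supported on the chain formed by $\sigma$ and the curves $C_v$ of the fiber of the first kind. Remove the $C_{v_i}$ with $h_i=a$ from this chain. Each remaining piece is contracted to a point. By Lemma \ref{qlem}, the removed curves have distinct $m_i\leq q$, and one with $m_i=1$ could only be the end of the chain. So there are at most $q$ pieces.

It remains to prove optimality. For $\nu=1$ take $\pr(1,1,2a)$. For $\nu\geq2$ put $\beta:=\nu!+1$ and $m_i:=\nu+1-i$. Let $v_i:=(m_i,1+m_it_i)$ for $1\leq i\leq\nu$, where the integers $t_i$ are defined by
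\[
t_1=0,\qquad \det(v_i,v_{i+1})=1+m_im_{i+1}(t_{i+1}-t_i)=\beta^{\nu-i}.
\]
Let $a$ be a multiple of $\beta^{\nu-1}$ with $a\equiv-1\pmod\nu$. There are infinitely many such $a$. Consecutive lines $\langle u,v_i\rangle=a$ meet in lattice points $u_i$, with $y_i=a/\beta^{\nu-i}$ for $1\leq i<\nu$. So these lines cut out a path from $((a+1)/\nu,-1)$ to $(-t_\nu a,a)$, all of whose edges have height $a$.

Take the forest with $k=1$ and this path alone. By Example \ref{exP}, its volume is $(1+1/\nu)a+O(1)$. For large $a$ it gives a log del Pezzo surface of index $a$. Since $0<y_i<a$, the heights between $C_{v_i}$ and $C_{v_{i+1}}$ are not all divisible by $a$. These $\nu-1$ chains and the one containing $\sigma$ give exactly $\nu$ non-Gorenstein points.
\end{proof}

\begin{thebibliography}{KoM}

\bibitem[AK]{AK}
M.~Akhtar and A.~Kasprzyk, \emph{Singularity content}, arXiv:1401.5458.

\bibitem[AN]{AN}
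V.~Alexeev and V.~V.~Nikulin, \emph{Classification of log del Pezzo surfaces of index $\leq2$}, arXiv:math/0406536.

\bibitem[CP]{CP}
D.~Cavey and T.~Prince, \emph{Del Pezzo surfaces with a single $1/k(1,1)$ singularity}, arXiv:1707.09213.

\bibitem[FKZ]{FKZ}
H.~Flenner, S.~Kaliman and M.~Zaidenberg, \emph{Completions of $\mathbb{C}^*$-surfaces}, in: Affine algebraic geometry, Osaka Univ.\ Press, 2007, 149--201.

\bibitem[F]{F}
K.~Fujita, \emph{Log del Pezzo surfaces with large volumes}, arXiv:1401.1588.

\bibitem[FY]{FY}
K.~Fujita and K.~Yasutake, \emph{Classification of log del Pezzo surfaces of index three}, arXiv:1401.1283.

\bibitem[HHS]{HHS}
D.~H\"attig, J.~Hausen and J.~Springer, \emph{Classifying log del Pezzo surfaces with torus action}, arXiv:2302.03095.

\bibitem[HW]{HW}
F.~Hidaka and K.~Watanabe, \emph{Normal Gorenstein surfaces with ample anti-canonical divisor}, Tokyo J.\ Math.\ \textbf{4} (1981), 319--330.

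\bibitem[J]{J}
C.~Jiang, \emph{Bounding the volumes of singular weak log del Pezzo surfaces}, arXiv:1305.6435.

\bibitem[KeM]{KeM}
S.~Keel and J.~McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem.\ Amer.\ Math.\ Soc.\ \textbf{140} (1999), no.~669.

\bibitem[KoM]{KoM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math.\ \textbf{134}, Cambridge Univ.\ Press, 1998.

\bibitem[MZ]{MZ}
J.~Moraga and J.~P.~Z\'u\~niga, \emph{Orbifold degenerations of del Pezzo surfaces}, arXiv:2612.40795.

\bibitem[N]{N}
N.~Nakayama, \emph{Classification of log del Pezzo surfaces of index two}, J.\ Math.\ Sci.\ Univ.\ Tokyo \textbf{14} (2007), 293--498.

\bibitem[PP]{PP}
K.~Palka and T.~Pe{\l}ka, \emph{Classification of del Pezzo surfaces of rank one. I. Height 1 and 2. II. Descendants with elliptic boundaries}, arXiv:2412.21174.

\bibitem[T]{T}
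H.~Tanaka, \emph{The X-method for klt surfaces in positive characteristic}, arXiv:1202.2497.

\bibitem[Z]{Z}
D.-Q.~Zhang, \emph{Logarithmic del Pezzo surfaces of rank one with contractible boundaries}, Osaka J.\ Math.\ \textbf{25} (1988), 461--497.

\end{thebibliography}

\end{document}
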